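\documentclass[11pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\AI}{A_1^{(1)}}
\newcommand{\AII}{A_2^{(2)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emp}{\varnothing}
\newcommand{\gp}{\mathbf g}

\begin{document}
\title{On colored partitions into distinct parts\\ and the crystals of $\AI$ and $\AII$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Russell found two families of three-colored partitions into distinct parts that are counted by the principally specialized characters of the level 3 standard $\AI$-modules. We remove the specialization: with one more statistic these partitions give the full characters, and an explicit rule turns them into the crystals of the modules. We prove results of this kind for every standard module of both affine Lie algebras with two simple roots, $\AI$ and $\AII$. For $\AII$, the first case is Schur's theorem.
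\end{abstract}

\section{Introduction}
In this paper a colored partition $\pi$ is a list $\pi_1>\dots>\pi_N$ of positive integers, possibly empty, in which each part $\pi_s$ carries a color $c_s$. Its size is $|\pi|=\pi_1+\dots+\pi_N$. We write $(a_1,\dots,a_r;q)_\infty=\prod_{t=1}^r\prod_{j\ge0}(1-a_tq^j)$.

M.~C. Russell~\cite{Rus} studied the set $\Gamma$ of partitions with colors $R,G,B$ whose adjacent parts differ by at least the following amounts, where the row is the color of the smaller part:
\begin{center}
\begin{tabular}{c|ccc}
 &$R$&$G$&$B$\\ \hline
$R$&3&1&2\\ $G$&3&1&2\\ $B$&2&2&1
\end{tabular}
\end{center}
He proved that the members of $\Gamma$ avoiding $1_R$, and those avoiding $1_R,2_R,1_B$, have the respective generating functions
\begin{equation}\label{eq:rus}
\frac1{(q;q^2)_\infty(q,q^4;q^5)_\infty},\qquad \frac1{(q;q^2)_\infty(q^2,q^3;q^5)_\infty}.
\end{equation}
These products arise from the two-variable characters of the level 3 standard $\AI$-modules by setting the variables equal. We will show that the partitions carry the entire character.

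For $k\ge1$ and $0\le a\le k$, let $\Gamma_{k,a}$ be the set of partitions with colors $0,\dots,k-1$ such that
\begin{itemize}
\item $\pi_s-\pi_{s+1}>|c_s-c_{s+1}|$ for $1\le s<N$;
\item $\pi_N\ge\max(c_N-a+1,\,a-c_N)$ if $N\ge1$.
\end{itemize}
Russell's two families become $\Gamma_{3,1}$ and $\Gamma_{3,0}$ after a recoloring (Section~\ref{sec:more}). Let $r_s$ be whichever of $c_s$ and $c_s+1$ has the parity of $\pi_s+a$, and put
\[
\rho(\pi)=\sum_{s=1}^N(-1)^{s-1}(r_s-a).
\]

\begin{thm}\label{thm:char}
With $K=k+2$ and $A=a+1$,
\begin{equation}\label{eq:char}
\sum_{\pi\in\Gamma_{k,a}}z^{\rho(\pi)}q^{|\pi|}
=\frac{\sum_{n\in\mathbb Z}z^{Kn}q^{Kn(2n-1)+2An}\bigl(1-(q/z)^{2Kn+A}\bigr)}{(qz,q/z,q^2;q^2)_\infty}.
\end{equation}
This is the full character $e^{-\Lambda}\operatorname{ch}L(\Lambda)$ of the $\AI$-module of highest weight $\Lambda=(k-a)\Lambda_0+a\Lambda_1$, where $e^{-\alpha_0}=qz$ and $e^{-\alpha_1}=q/z$.
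\end{thm}

Russell's identities are the case $k=3$, $z=1$. For example, the twelve partitions of 6 in $\Gamma_{3,0}$ are
\begin{align*}
\rho=2:&\quad 6_2,\quad 6_1,\quad 5_2+1_0,\quad 4_1+2_0,\quad 3_0+2_0+1_0,\\
\rho=0:&\quad 6_0,\quad 5_0+1_0,\quad 5_1+1_0,\quad 4_0+2_0,\quad 4_1+2_1,\quad 4_2+2_1,\\
\rho=-2:&\quad 4_0+2_1,
\end{align*}
and the coefficient of $q^6$ on the right of~\eqref{eq:char} is $5z^2+6+z^{-2}$.

Theorem~\ref{thm:char} comes from a bijection. Given $\pi\in\Gamma_{k,a}$ and $i\in\{0,1\}$, let $\eta_s=(-1)^{s+i-1}$ and form the sequence of signs
\begin{equation}\label{eq:word}
\sigma_1\sigma_2\cdots\sigma_N\;\omega\;\tau_N\cdots\tau_2\tau_1,
\end{equation}
whose blocks are as follows (exponents denote repetition):
\begin{itemize}
\item $\sigma_s$ is $+$ if $r_s+\eta_s\in\{c_s,c_s+1\}$, and $-$ otherwise;
\item $\omega$ is $+^{k-a}$ if $\eta_{N+1}=1$, and $+^a$ otherwise;
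\item $\tau_s$ is $-^{c_s}+^{k-1-c_s}$ if $\eta_s=1$, and $-^{k-1-c_s}+^{c_s}$ otherwise.
\end{itemize}
Cancel adjacent pairs $+-$ for as long as possible. If no $+$ survives, set $f_i\pi=0$. Otherwise, $f_i\pi$ is determined by the leftmost surviving $+$:
\begin{itemize}
\item if it is $\sigma_s$, add 1 to $\pi_s$;
\item if it lies in $\tau_s$, add 1 to $\pi_s$ and $\eta_s$ to $c_s$;
\item if it lies in $\omega$, append the part $1_a$ when $\eta_{N+1}=1$, and $1_{a-1}$ otherwise.
\end{itemize}

\begin{thm}\label{thm:crys}
The set $\Gamma_{k,a}$, with the operators $f_0$ and $f_1$, is isomorphic to the crystal of the $\AI$-module $L((k-a)\Lambda_0+a\Lambda_1)$.
\end{thm}

We turn to $\AII$. Let $k\ge1$ and $0\le a\le k/2$. The colors are now the pairs $(u,v)$ of non-negative integers with $u+v\le k-1$. Put
\begin{equation}\label{eq:H}
H\bigl((u,v),(u',v')\bigr)=\max\bigl(v'-\min(u,v),\ u-\min(u',v')\bigr).
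\end{equation}
For a part $\pi_s$ of color $c_s=(u_s,v_s)$, write $j_s=\pi_s-u_s+v_s$. Let $\Omega_{k,a}$ be the set of colored partitions such that
\begin{itemize}
\item $j_s-j_{s+1}\ge3+3H(c_{s+1},c_s)$ for $1\le s<N$, with strict inequality if $3\mid j_s$;
\item if $N\ge1$ and $c_N=(u,v)$, then
\begin{equation}\label{eq:init}
j_N\ge\begin{cases}
1&\text{if }v=a\le u,\\
3(v-a)+2&\text{for the other colors with $v\ge a$ and }u+v\ge2a-1,\\
3(a-\min(u,v))+1&\text{if $v<a$ or }u+v<2a-1.
\end{cases}
\end{equation}
\end{itemize}
Let $\chi(j)\in\{-1,0,1\}$ be congruent to $j$ modulo 3, and put $\rho'(\pi)=\sum_s(\chi(j_s)+u_s-v_s)$.

\begin{thm}\label{thm:tw}
Let $\Lambda=(k-2a)\Lambda_0+a\Lambda_1$ be a dominant weight of $\AII$, where $\Lambda_0$ has level 1, and set $e^{-\alpha_0}=qz$, $e^{-\alpha_1}=q/z^2$. There is an explicit bijection from $\Omega_{k,a}$ to the crystal of $L(\Lambda)$ under which $e^{\operatorname{wt}-\Lambda}=z^{\rho'(\pi)}q^{|\pi|}$. Consequently, with $K=k+3$ and $A=a+1$,
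\begin{equation}\label{eq:tw}
\sum_{\pi\in\Omega_{k,a}}z^{\rho'(\pi)}q^{|\pi|}
=\frac{\sum_{n\in\mathbb Z}z^{Kn}q^{Kn(3n-1)/2+3An}\bigl(1-(q/z^2)^{Kn+A}\bigr)}{(qz,q^2/z,q^3;q^3)_\infty(q/z^2,q^5z^2;q^6)_\infty}.
\end{equation}
\end{thm}

Several specializations are products.

\begin{cor}\label{cor}
With $A=a+1$ and $K=k+2$,
\begin{align}
\sum_{\pi\in\Gamma_{k,a}}q^{|\pi|}&=\frac{(q^A,q^{K-A},q^K;q^K)_\infty}{(q;q^2)_\infty(q;q)_\infty},\label{eq:c1}\\
\sum_{\pi\in\Gamma_{k,a}}q^{(3|\pi|+\rho(\pi))/2}&=\frac{(q^A,q^{2K-A},q^{2K};q^{2K})_\infty(q^{2K-2A},q^{2K+2A};q^{4K})_\infty}{(q;q)_\infty},\label{eq:c2}\\
\sum_{\pi\in\Gamma_{2a,a}}z^{\rho(\pi)}q^{|\pi|}&=\frac{(q^Az^A,q^Az^{-A},q^{2A};q^{2A})_\infty}{(qz,q/z,q^2;q^2)_\infty}\qquad(a\ge1).\label{eq:c3}
\end{align}
Identity~\eqref{eq:c2} remains true if $\rho$ and $A$ are replaced by $-\rho$ and $K-A$. With $K=k+3$,
\begin{equation}\label{eq:c4}
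\sum_{\pi\in\Omega_{k,a}}q^{|\pi|}=\frac{(q^A,q^{K-A},q^K;q^K)_\infty(q^{K-2A},q^{K+2A};q^{2K})_\infty}{(q,q^5;q^6)_\infty(q;q)_\infty}.
\end{equation}
\end{cor}

In particular, \eqref{eq:c2} gives four identities modulo 20 for Russell's own partitions. At $k=1$, the statistic $\rho$ is, up to sign, the BG-rank of A.~Berkovich and F.~G. Garvan~\cite{BG}. Also at $k=1$, \eqref{eq:c4} is Schur's theorem, and~\eqref{eq:tw} is a form of its refinement by K.~Alladi and B.~Gordon~\cite{AG}.

The closest sequel to~\cite{Rus} is by S.~Chern~\cite{Che}, who counted the partitions in $\Gamma$ by their numbers of parts of each color and proved a conjecture of Russell. The same characters have other partition models. In that of A.~Meurman and M.~Primc~\cite{MP}, the difference conditions at level $k$ involve $k+1$ parts at a time. J.~Dousse, L.~Hardiman, and I.~Konan~\cite{DHK} use $k+1$ colors and differences \emph{equal} to $|c_s-c_{s+1}|$; allowing larger differences there introduces an extra factor $1/(q;q)_\infty$. B.~Dombos and J.~Jang~\cite{DJ} described crystal operators on those partitions at levels 1 and 2, and S.~Han~\cite{Han} obtained identities from paths in all classical affine types. S.~Tsuchioka and M.~Watanabe~\cite{TW} connected Schur's theorem with crystals of type $\AII$.

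Our proof splits a colored partition into a level 1 partition and a level $k-1$ path of the kind used in~\cite{DHK}. The idea of letting one tensor factor confine the other to a Demazure crystal belongs to standard monomial theory~\cite{Lit}, and was applied to Kleshchev bipartitions in~\cite{AKT}. Descriptions of Demazure crystals by paths go back to~\cite{FMO,KMOTU}.

\section{Preliminaries}
We call $\AI$ \emph{type I} and $\AII$ \emph{type II}. Put $x_i=e^{-\alpha_i}$, expressed in $q$ and $z$ as above. Write $B(m_0,m_1)$ for the crystal of $L(\Lambda)$, where $\Lambda=m_0\Lambda_0+m_1\Lambda_1$, and $e_i,f_i$ for its operators. We use the following standard results~\cite{Kas91,HK}.
\begin{itemize}
\item Exactly one vertex $o$ is killed by both $e_0$ and $e_1$, and the $e_i$ lead from every vertex to $o$.
\item The \emph{monomial} $e^{\operatorname{wt}-\Lambda}$ of a vertex is 1 at $o$, and $f_i$ multiplies it by $x_i$. The monomials sum to $e^{-\Lambda}\operatorname{ch}L(\Lambda)$.
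\item A tensor product of such crystals is a disjoint union of such crystals.
\end{itemize}
The right sides of~\eqref{eq:char} and~\eqref{eq:tw} are the Weyl--Kac formula~\cite[Theorem 10.4]{Kac} for $e^{-\Lambda}\operatorname{ch}L(\Lambda)$ in the two types.

\subsection{Signatures}
Fix $i$. An \emph{$i$-string} is a maximal chain $b,f_ib,\dots,f_i^mb$, running from its \emph{top} to its \emph{bottom}. The element $f_i^tb$ has $\eps_i=t$, $\varphi_i=m-t$, and \emph{signature} $-^t+^{m-t}$. To act on a word $b\otimes b'\otimes\cdots$, concatenate the signatures of its letters and cancel pairs $+-$. Then $f_i$ acts on the letter containing the leftmost surviving $+$, and $e_i$ on the letter containing the rightmost surviving $-$.

This is the tensor product rule, and it is associative. On $b\otimes b'$, the operator $f_i$ acts on $b$ exactly when $\varphi_i(b)>\eps_i(b')$, and $e_i$ does so exactly when $\varphi_i(b)\ge\eps_i(b')$. If an operator changes a letter of a word, it changes the same letter in every block of consecutive letters containing it.

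Write $Y\prec_iX$ if $Y\subseteq X$, the set $X$ is a union of $i$-strings, and each of these strings either lies in $Y$ or meets $Y$ in its top alone. This is the string property of~\cite{Kas93}.

\begin{lem}\label{lem:str}
Let $S$ and $S'$ be $i$-strings with tops $t$ and $t'$, and let $b$ be the bottom of $S$.
\begin{enumerate}
\item[(a)] $t\otimes S'\prec_iS\otimes S'$.
\item[(b)] $(S\otimes t')\cup(b\otimes S')$ is an $i$-string.
\item[(c)] If $Y\prec_iX$, $Y'\prec_iX'$, and $X'\subseteq Y$, then $Y\setminus(X'\setminus Y')\prec_iX$.
\end{enumerate}
\end{lem}

\begin{proof}
The tops in $S\otimes S'$ are the words $t\otimes b'$ with $\eps_i(b')\le\varphi_i(t)$. If the inequality is strict, $f_i$ changes $t$ at once. If it is an equality, $t$ is never changed. This proves (a). Starting from $t\otimes t'$, the operator $f_i$ moves the left letter to $b$ and then moves the right letter, which proves (b). In (c), some strings that lay in $Y$ are cut down to their tops, and nothing else changes.
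\end{proof}

\subsection{Level one}
In each type we define a set $C$ of ordinary partitions $\lambda=(\lambda_1>\dots>\lambda_N)$, and an \emph{index} on it. Let $C^n$ be the set of partitions of index $n$.

In type I, $C$ consists of all partitions into distinct parts, and the index is $N$. Read the parts from the largest, giving $\lambda_s$ the sign $+$ if $(-1)^{\lambda_s}=\eta_s$ and $-$ otherwise. When $N\equiv i\pmod2$, include a last letter $\lambda_{N+1}=0$, which has the sign $+$. The operators $f_i$ and $e_i$ add and subtract 1. These signs record the addable and removable boxes of residue $i$, so $C\cong B(1,0)$ by the theorem of Misra and Miwa~\cite{MM}. The monomial of $\lambda$ is
\begin{equation}\label{eq:mono}
q^{|\lambda|}\prod_{s:\ \lambda_s\text{ odd}}z^{(-1)^{s-1}}.
\end{equation}

In type II, $C$ consists of the \emph{Schur partitions}: $\lambda_s-\lambda_{s+1}\ge3$, strictly if $3\mid\lambda_s$. The index is $2N-1$ if 1 is a part, and $2N$ otherwise. Arrange the integers in strings:
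\[
i=0:\quad 3r-1\to3r\to3r+1;\qquad\qquad i=1:\quad 3r+1\to3r+2,\ \text{ with $3r$ alone}.
\]
For $i=1$, the word of $\lambda$ is $\lambda_1\otimes\dots\otimes\lambda_N$. For $i=0$, it consists of the parts greater than 1, followed by $\beta_-$ if 1 is a part and by $\beta_+$ if not. Here $\beta_+\to\beta_-$ is a two-element 0-string.

\begin{lem}\label{lem:schur}
In type II these rules preserve $C$, and $C\cong B(1,0)$. The monomial of $\lambda$ is $\prod_sz^{\chi(\lambda_s)}q^{\lambda_s}$.
\end{lem}

\begin{proof}
Let $j'>j$ be adjacent parts. Increasing $j$ can violate the difference condition only if $j'=j+3$, or if $j'=j+4$ and $j\equiv2\pmod3$. In these cases $\varphi_i(j')>0=\eps_i(j)$ for the relevant $i$, so $f_i$ does not act on $j$. Decreasing $j'$ can violate it only if $j'=j+3$, or if $j'=j+4$ and $3\mid j$. Then $\varphi_i(j')=0<\eps_i(j)$, also when $j=1$ is written as $\beta_-$, so $e_i$ does not act on $j'$. Finally, $f_0$ changes $\beta_+$ only if the preceding part, when there is one, has $\varphi_0=0$. That part is then at least 4. Thus $C$ is preserved.

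Let $T=\{0,1,2\}$, with the strings of the integers read modulo 3. Define $\theta\colon C\otimes T\to C$ as follows. To obtain $\theta(\lambda\otimes t)$, add 3 to each part of $\lambda$ and append $t$ as a part unless $t=0$. If the result ends in $4+2$, replace those two parts by 3. This is a bijection: to invert it, replace a final 3 by $4+2$, remove a final 1 or 2 if there is one, and subtract 3 from the other parts.

The map $\theta$ commutes with the operators. For $i=1$, apart from dropping the signless letter 0, its only effect on signatures is to replace the cancelling pair $1\otimes2$ by the signless letter 3. For $i=0$, the last two letters of the word of $\lambda\otimes t$ lie in one of the strings
\[
\beta_+\otimes2\to\beta_-\otimes2\to\beta_-\otimes0\to\beta_-\otimes1,\qquad \beta_+\otimes0\to\beta_+\otimes1,
\]
and $\theta$ replaces these, term by term, with the strings
\[
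2\otimes\beta_+\to3\otimes\beta_+\to4\otimes\beta_+\to4\otimes\beta_-,\qquad\beta_+\to\beta_-.
\]

Now $\theta(\emp\otimes0)=\emp$, and $\theta^{-1}$ reduces the size of any nonempty partition. Iterating $\theta^{-1}$ therefore identifies $C$ with the eventually zero sequences $(\dots,t_2,t_1)$ in $T$. Reading $0,1,2$ as $(0,0),(1,0),(0,1)$, this is the path realization of $B(1,0)$ stated in Section~\ref{sec:paths}. The proposed monomial is 1 at $\emp$ and is multiplied by $x_i$ under $f_i$, so it is correct.
\end{proof}

\begin{lem}\label{lem:index}
In either type, let $i\equiv n\pmod2$. Then $C^n\cup C^{n+1}$ is a union of $i$-strings. Each of them either lies in $C^{n+1}$ or meets $C^{n+1}$ in its bottom alone.
\end{lem}

\begin{proof}
The set $C^n\cup C^{n+1}$ consists of all partitions whose word has a certain length, so it is a union of strings. Its members of index $n$ are those whose last letter is 0 (type I), $\beta_+$ (type II, $i=0$), or 1 (type II, $i=1$). This letter has signature $+$. A final $+$ is never cancelled, so it is changed at the last step of the string.
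\end{proof}

\subsection{Paths}\label{sec:paths}
Fix a level $\ell\ge0$. A \emph{letter} is now a pair $(d;c)$ consisting of an integer \emph{depth} and a color. An operator that would produce a color out of range gives 0.
\begin{itemize}
\item In type I the colors are $0,\dots,\ell$, and $H(c,c')=|c-c'|$. In position $s$,
\[f_i(d;c)=(d+1;c+\eta_s).\]
Fix $0\le m\le\ell$, and put $g=(0;m)$ and $\mu=(\ell-m,m)$. The monomial of $(d;c)$ in position $s$ is $q^dz^{(-1)^{s-1}(c-m)}$.
\item In type II the colors are the $(u,v)$ with $u,v\ge0$ and $u+v\le\ell$, and $H$ is given by~\eqref{eq:H}. Here
\[
f_1(d;u,v)=(d+1;u-1,v+1),\qquad
f_0(d;u,v)=\begin{cases}(d;u+1,v)&\text{if }u\ge v,\\(d;u,v-1)&\text{if }u<v.\end{cases}
\]
Fix $0\le m\le\ell/2$, and put $g=(0;m,m)$ and $\mu=(\ell-2m,m)$. The monomial of $(d;u,v)$ is $q^{3d}(qz)^{u-v}$.
\end{itemize}
A \emph{path} is a sequence $(\dots,b_2,b_1)$ of letters $b_s=(d_s;c_s)$, with $b_s=g$ for large $s$, such that
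\begin{equation}\label{eq:tight}
d_s-d_{s+1}=H(c_{s+1},c_s)\qquad(s\ge1).
\end{equation}
Thus the colors determine the path. Let $\gp=(\dots,g,g)$. The plus signs of a letter $g$ exactly cancel the minus signs of a letter $g$ to its right. If $b_s=g$ for $s>N$, we may therefore act on the path through the word $g\otimes b_N\otimes\dots\otimes b_1$, omitting the minus signs of the initial $g$.

The next lemma says that $H$ is an energy function. This is known (see~\cite{Kang,Han} for type II), but we verify it in our conventions.

\begin{lem}\label{lem:energy}
The operators preserve~\eqref{eq:tight}.
\end{lem}

\begin{proof}
It suffices to show that $d'-d-H(c,c')$ is unchanged when $f_i$ acts on adjacent letters $(d;c)\otimes(d';c')$.

In type I, suppose that $\eta=1$ at the right letter; the other case is its mirror image. If $c>c'$, then $d$ increases and $c$ decreases by 1. If $c\le c'$, then $d'$ and $c'$ both increase by 1. Either way the quantity is unchanged.

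In type II with $i=1$, write $H=\max(|u-v'|,\,v'-v,\,u-u')$. If $u>v'$, then $f_1$ acts on the left and all three entries decrease by 1. Otherwise it acts on the right and all three increase by 1.

For $i=0$, put $w=\min(u,v)$ and $t=u-v$, and define $w',t'$ similarly. Then $f_0$ fixes $d,w$ and increases $t$, with $\varphi_0=\ell-2w-t$ and $\eps_0=\ell-2w+t$. We have $H=\max(U,V)$, where
\[
U=w'-w+\max(-t',0),\qquad V=w-w'+\max(t,0).
\]
Put $E=2(w'-w)-t-t'$. If $E>0$, then $f_0$ acts on the left. Only $V$ can change, and it increases by 1 exactly when $t\ge0$. In that case $U-V\ge E\ge1$, so $H$ is unchanged. If $E\le0$, then $f_0$ acts on the right. Only $U$ can change, and it decreases by 1 exactly when $t'<0$. In that case $U-V\le E\le0$, so again $H$ is unchanged.
\end{proof}

For $\ell\ge1$ the colors form the usual perfect crystal of level $\ell$, with its labels reversed in alternate positions in type I. The \emph{path realization theorem}~\cite{JMMO,KMN} (see also~\cite[Theorem 10.6.4]{HK} and, for type II, \cite{Kang}) states that the paths form the crystal $B(\mu)$, with $o=\gp$. For $\ell=0$ this is trivial. The monomial of a path is the product of the monomials of its letters, since this product is 1 at $\gp$ and is multiplied by $x_i$ under $f_i$.

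For a set $I$ of letters, let $[I]_N$ be the set of paths with $b_N\in I$ and $b_s=g$ for $s>N$. Let $F_iI$ be the set of letters $f_i^tb$ with $b\in I$ and $t\ge0$, computed in position $N$. In type II, direct calculation gives the following table.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
\text{set}&\text{colors }(u,v)&\text{depth}\\ \hline
F_0g&v=m\le u&0\\
F_1g&v\ge m\text{ and }u+v=2m&v-m\\
F_1F_0g&v\ge m\text{ and }u+v\ge2m&v-m\\
F_0F_1g&v\le m\text{ or }u+v\le2m&m-\min(u,v)
\end{array}
\end{equation}

\begin{lem}\label{lem:chain}
\begin{enumerate}
\item[(a)] In type I, let $P_0=\{\gp\}$. For $n\ge1$, let $P_n$ be the set of paths with $c_n\ge m$ and $c_s=m$ for $s>n$. Then $P_n\prec_iP_{n+1}$ when $i\equiv n\pmod2$.
\item[(b)] In type II, let $\{i,i'\}=\{0,1\}$. Then $\{\gp\}\prec_i[F_ig]_1$, and for $N\ge1$,
\[
[F_ig]_N\prec_{i'}[F_{i'}F_ig]_N\prec_i[F_ig]_{N+1}.
\]
\end{enumerate}
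\end{lem}

\begin{proof}
Suppose that the letter $b$ can follow $g$ in a path, and that $\eps_i(b)=\eps_i(g)$ in position $N$. With the initial minus signs omitted, the words $g\otimes f_i^tb$ form an $i$-string with top $g\otimes b$. Lemmas~\ref{lem:str}(a) and~\ref{lem:energy} then give
\begin{equation}\label{eq:step}
[b]_N\prec_i[F_ib]_N.
\end{equation}

(a) By~\eqref{eq:step}, $[g]_{n+1}\prec_iP_{n+1}$. This settles $n=0$. For $n\ge1$, the set $[g]_{n+1}\setminus P_n$ consists of the paths in $[g]_{n+1}$ with $c_n<m$, so it equals $[F_ig]_n\setminus[g]_n$. Apply~\eqref{eq:step} and Lemma~\ref{lem:str}(c).

(b) All letters in $F_ig$ have the same $\eps_{i'}$ as $g$, and hence lie on different $i'$-strings. So~\eqref{eq:step} gives the first two relations, as well as $[g]_{N+1}\prec_i[F_ig]_{N+1}$. By~\eqref{eq:table}, the sets $F_1F_0g$ and $F_0F_1g$ together contain every color, and their intersection is $F_0g\cup F_1g$. With $J=F_{i'}g\setminus\{g\}$, it follows that
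\[
[g]_{N+1}\setminus[F_{i'}F_ig]_N=[F_iJ]_N\setminus[J]_N.
\]
Since $[J]_N\prec_i[F_iJ]_N$ by~\eqref{eq:step}, Lemma~\ref{lem:str}(c) gives the last relation.
\end{proof}

\subsection{More on $\Gamma$ and $\Omega_{k,a}$}\label{sec:more}
Recolor a partition with colors $R,G,B$ as follows. Blue parts receive color 1. Any other part receives color 0 or 2, according as the number of red parts not exceeding it is even or odd. This is a bijection on sequences of colors.

For two adjacent parts, $|c_s-c_{s+1}|$ is then 0 if both are blue, and 1 if just one is. If neither is blue, it is 0 or 2 according as the larger part is green or red. Hence $|c_s-c_{s+1}|+1$ is the entry of Russell's matrix. A smallest part colored $G,B,R$ receives color $0,1,2$. Its lower bounds are $1,1,2$ in $\Gamma_{3,1}$ and $1,2,3$ in $\Gamma_{3,0}$. These are the two sets of initial conditions in~\eqref{eq:rus}.

We also note that colored integers satisfying the inequalities for $\Omega_{k,a}$ are automatically distinct and positive. Indeed, $H$ is at least each of $0$, $v'-v$, and $u-u'$, which gives $\pi_s-\pi_{s+1}\ge3$. In the first case of~\eqref{eq:init}, $\pi_N\ge1$. In the second, $\pi_N\ge(u+v-2a)+(v-a)+2\ge1$. In the third, $\pi_N\ge4$ if $u\ge v$, and $\pi_N\ge(2a-u-v)+(a-u)+1>0$ if $u<v$.

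\section{Proofs}
Delete $o$ from the graph $B(m_0,m_1)$, and let $B_i$ be the connected component containing $f_io$. If $f_io=0$, let $B_i$ be empty. Every vertex other than $o$ lies in $B_0\cup B_1$. The argument has three steps.
\begin{itemize}
\item Describe $B_0$ by pairs $\lambda\otimes p$, where the index of $\lambda\in C$ restricts the path $p$, and show that $B_0$ and $B_1$ are disjoint.
\item Describe $B_1$ in a similar way. In type I this follows by symmetry, while type II needs a further bijection.
\item Add $\lambda$ and $p$ part by part to obtain a colored partition.
\end{itemize}
The following lemma serves for both types.

\begin{lem}\label{lem:key}
Let $h=0$, or let $h=1$ in type II. Suppose that $P_n$ $(n\ge h)$ are subsets of $B(\mu)$ with $P_h=\{\gp\}$, and that $P_n\prec_iP_{n+1}$ when $i\equiv n\pmod2$. Put
\[
X=\bigcup_{n\ge h}C^n\otimes P_n,
\]
and let $o_X$ be the single element of $C^h\otimes P_h$.
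\begin{enumerate}
\item[(a)] $X$ is a union of $h$-strings, and $X\setminus\{o_X\}$ is a union of $(1-h)$-strings.
\item[(b)] The operators $e_i$ lead from any other element of $X$ to $o_X$ within $X$, the last step being $e_h$.
\item[(c)] If $h=0$, the component of $o_X$ in $C\otimes B(\mu)$ is $B(\mu+(1,0))$. In this crystal, $B_0=X\setminus\{o_X\}$ and $B_0\cap B_1=\emp$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $i\equiv n\pmod2$, and take $i$-strings $S\subseteq C^n\cup C^{n+1}$ and $S'\subseteq P_{n+1}$. If $S\subseteq C^{n+1}$ or $S'\subseteq P_n$, then $S\otimes S'\subseteq X$. Otherwise, $S$ meets $C^{n+1}$ only in its bottom, by Lemma~\ref{lem:index}, and $S'$ meets $P_n$ only in its top. Then $X\cap(S\otimes S')$ is the string of Lemma~\ref{lem:str}(b). Hence
\[
(C^n\otimes P_n)\cup(C^{n+1}\otimes P_{n+1})
\]
is a union of $i$-strings. Taking $n=h,h+2,\dots$ and then $n=h+1,h+3,\dots$ proves (a).

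If $\lambda\otimes p\in X\setminus\{o_X\}$, then $\lambda\ne\emp$, so $e_i\lambda\ne0$ for some $i$. Thus $e_i(\lambda\otimes p)$ is nonzero, and it lies in $X$ by (a). Each such step lowers the power of $q$ in the monomial, so we eventually reach $o_X$. By (a), the last step is not $e_{1-h}$. This proves (b).

For $h=0$, the vertex $o_X=\emp\otimes\gp$ generates $B(\mu+(1,0))$, and (b) shows that $X\setminus\{o_X\}\subseteq B_0$. By (a), $X$ contains $f_0o_X$ and every neighbor of every element of $X\setminus\{o_X\}$. This gives the reverse inclusion. Finally, (a) shows that $f_1o_X\notin X$, so the components $B_0$ and $B_1$ are different.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:char} and~\ref{thm:crys}}
\begin{proof}
Let $\Gamma^+$ and $\Gamma^-$ be the sets of nonempty $\pi\in\Gamma_{k,a}$ with $c_N\ge a$ and $c_N<a$, respectively. We match them with the components $B_0$ and $B_1$ of $B(k-a,a)$.

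If $a=k$, then $\Gamma^+$ and $B_0$ are both empty. Otherwise, take paths with $\ell=k-1$ and $m=a$. Lemmas~\ref{lem:chain}(a) and~\ref{lem:key}(c) give
\[
B_0=\bigcup_{N\ge1}C^N\otimes P_N.
\]
A path $p\in P_N$ is an arbitrary list of colors $c_1,\dots,c_N$ with $c_N\ge a$. Its depths satisfy $d_N=c_N-a$ and $d_s-d_{s+1}=|c_s-c_{s+1}|$. Put
\[
\pi_s=\lambda_s+d_s,\qquad\text{with color }c_s.
\]
The inequalities $\lambda_1>\dots>\lambda_N\ge1$ become exactly those defining $\Gamma_{k,a}$. So $\lambda\otimes p\mapsto\pi$ is a bijection from $B_0$ to $\Gamma^+$.

Since $d_s\equiv c_s-a\pmod2$, we have $r_s=c_s$ when $\lambda_s$ is even and $r_s=c_s+1$ when $\lambda_s$ is odd. Multiplying~\eqref{eq:mono} by the monomial of $p$ therefore gives $z^{\rho(\pi)}q^{|\pi|}$.

The same observation shows that the sign of $\lambda_s$ is $\sigma_s$, and $\tau_s$ is the signature of $b_s$. Between these come the extra $+$ of $\lambda$, if it is present, and the plus signs of $g$ in position $N+1$. There are $1+(k-1-a)$ such signs if $\eta_{N+1}=1$, and $a$ otherwise. Thus the signature of $\lambda\otimes p$ is~\eqref{eq:word}.

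Acting at $\sigma_s$ or in $\tau_s$ changes $\pi$ as stated. If $\eta_{N+1}=-1$, all of $\omega$ is cancelled by the $c_N\ge a$ minus signs of $\tau_N$. If $\eta_{N+1}=1$ and $f_i$ acts in $\omega$, it acts at the first sign of $\omega$. This creates $\lambda_{N+1}=1$, that is, the part $1_a$. The rule of Theorem~\ref{thm:crys} is therefore correct on $\Gamma^+$, and likewise for $f_0$ on the empty partition.

The recoloring $c\mapsto k-1-c$ maps $\Gamma_{k,a}$ to $\Gamma_{k,k-a}$ and interchanges $\Gamma^+$ with $\Gamma^-$. It replaces $r_s$ by $k-r_s$ and $\rho$ by $-\rho$, and it interchanges the rules for $f_0$ and $f_1$. On crystals, the symmetry of the Dynkin diagram maps $B(k-a,a)$ to $B(a,k-a)$, interchanges $f_0$ with $f_1$, and inverts $z$. The case already treated thus gives the corresponding statements for $\Gamma^-$ and $B_1$.

As $B(k-a,a)$ is the disjoint union of $\{o\}$, $B_0$, and $B_1$, Theorem~\ref{thm:crys} follows. Summing the monomials gives Theorem~\ref{thm:char}.
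\end{proof}

\subsection{Proof of Theorem~\ref{thm:tw}}
\begin{proof}
We work in $B(k-2a,a)$, and all paths have level $\ell=k-1$.

\emph{The component $B_0$.} If $k=2a$, it is empty. Otherwise take $m=a$, and for $N\ge1$ put
\[
P_0=\{\gp\},\qquad P_{2N-1}=[F_0g]_N,\qquad P_{2N}=[F_1F_0g]_N.
\]
Lemmas~\ref{lem:chain}(b) and~\ref{lem:key}(c) show that $B_0$ is disjoint from $B_1$, and that
\begin{equation}\label{eq:B0}
B_0=\bigcup_{n\ge1}C^n\otimes P_n.
\end{equation}
Since $f_0\gp\in P_n$ for all $n\ge1$, the case $k=2$, $a=0$ also shows that
\begin{equation}\label{eq:cartan}
\lambda\otimes(1)\text{ lies in the component of $\emp\otimes\emp$ in $C\otimes C$ whenever }\lambda\ne\emp.
\end{equation}

\emph{The component $B_1$.} If $a=0$, it is empty. Otherwise take $m=a-1$, and for $N\ge1$ put
\[
P_1=\{\gp\},\qquad P_{2N}=[F_1g]_N,\qquad P_{2N+1}=[F_0F_1g]_N.
\]
Let $X\subseteq C\otimes B(k-2a+1,a-1)$ be the set of Lemma~\ref{lem:key} with $h=1$. We construct a bijection $\Phi\colon B_1\cup\{o\}\to X$ that multiplies monomials by $x_0$.

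Let $B'=B(k-2a,a-1)$, with highest vertex $o'$. Identify $B(k-2a+1,a-1)$ with the component of $\emp\otimes o'$ in $C\otimes B'$. Then $X\subseteq C\otimes C\otimes B'$ and $o_X=(1)\otimes\emp\otimes o'$. The vertex $\emp\otimes(1)$ has empty reduced 0-signature and has 1-signature $+$, so it generates $B(0,1)$. We may therefore identify $B(k-2a,a)$ with the component of
\[
o=\emp\otimes(1)\otimes o'
\]
in the same triple product. Using the map $\theta$ from the proof of Lemma~\ref{lem:schur}, define, for $\nu\ne\emp$,
\[
\Phi(\lambda\otimes\nu\otimes b)=\theta\bigl(\lambda\otimes(\nu_1\bmod3)\bigr)\otimes(\nu_2,\nu_3,\dots)\otimes b.
\]
Then $\Phi(o)=o_X$. The word of $\nu$ is $\nu_1$ followed by the word of $(\nu_2,\nu_3,\dots)$, except when $i=0$ and $\nu=(1)$. Hence $\Phi$ commutes with $e_1$ and $f_1$ everywhere, and with $e_0$ and $f_0$ wherever $\nu_1\ge2$.

We claim that every $y=\lambda\otimes\nu\otimes b\in B_1$ has these three properties: $\nu_1\ge2$; $\Phi(y)\in X\setminus\{o_X\}$; and the monomial of $\Phi(y)$ is $x_0$ times that of $y$ in $B(k-2a,a)$. They hold for $f_1o=\emp\otimes(2)\otimes o'$. Since $B_1$ is connected, it is enough to prove them for a vertex $y\ne o$ that has a neighbor with these properties.

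For such a $y$ we have $\nu\ne\emp$, and $\Phi$ commutes with the operator leading from the neighbor to $y$. This gives the statement about monomials, and $\Phi(y)\in X$ by Lemma~\ref{lem:key}(a). As the monomial of $y$ is not 1, we get $\Phi(y)\ne o_X$. Suppose that $\nu=(1)$. The word $\lambda\otimes\nu$ lies in the component of $\emp\otimes(1)$, so~\eqref{eq:cartan} forces $\lambda=\emp$. The first factor of $\Phi(y)$ is then $(1)$. But $o_X$ is the only element of $X$ with this first factor, a contradiction. The claim is proved.

Thus $\Phi$ commutes with all the operators on $B_1$. By Lemma~\ref{lem:key}(b), any element of $X\setminus\{o_X\}$ has the form $f_{i_t}\cdots f_{i_2}f_1o_X$, and so it is the image of $f_{i_t}\cdots f_{i_2}f_1o$. Conversely, $e_1e_{i_2}\cdots e_{i_t}$ sends any of its preimages in $B_1$ to a vertex with monomial 1, that is, to $o$. So the preimage is unique, and $\Phi$ is the required bijection.

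\emph{The colored partitions.} Take a Schur partition $\lambda$ with $N\ge1$ parts, and letters $b_s=(d_s;u_s,v_s)$, $1\le s\le N$, satisfying~\eqref{eq:tight} for $s<N$. Put
\begin{equation}\label{eq:add}
j_s=\lambda_s+3d_s,\qquad\pi_s=j_s+u_s-v_s.
\end{equation}
Schur's difference conditions on $\lambda$ are equivalent to the difference conditions of $\Omega_{k,a}$. The product of the monomials of $\lambda$ and of the letters is $z^{\rho'(\pi)}q^{|\pi|}$. Once $b_N$ is fixed, the colors $c_1,\dots,c_{N-1}$ are arbitrary and determine the other depths. It remains to examine the smallest part, using~\eqref{eq:table}.
\begin{itemize}
\item Consider the elements of~\eqref{eq:B0} in which $\lambda$ has $N$ parts. The color $c_N=(u,v)$ satisfies $v\ge a$ and $u+v\ge2a$, and $d_N=v-a$. The value $\lambda_N=1$ is allowed exactly when $v=a$. The condition is therefore $j_N\ge1$ if $v=a$, and $j_N\ge3(v-a)+2$ if $v>a$. There are no such colors when $k=2a$.

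\item Consider the elements of $X$ of index $2N$. Here $\lambda$ has $N$ parts, $\lambda_N\ge2$, and $b_N=(t;a-1-t,a-1+t)$ with $0\le t<a$. Before applying~\eqref{eq:add}, replace $b_N$ by $(t;a-1-t,a+t)$. This divides the monomial by $x_0$. It preserves $u$ and $\min(u,v)$, and hence $H(c_N,c_{N-1})$. We obtain the colors with $v\ge a$ and $u+v=2a-1$, under the condition $j_N\ge3(v-a)+2$.

\item Consider the elements of $X$ of index $2N+1$. Before applying~\eqref{eq:add}, delete the part 1 from $\lambda$. This also divides the monomial by $x_0$, and it leaves an arbitrary Schur partition with $N$ parts and $\lambda_N\ge4$. The color $c_N$ satisfies $v<a$ or $u+v<2a-1$, and $d_N=a-1-\min(u,v)$. The condition is $j_N\ge3(a-\min(u,v))+1$.
\end{itemize}
The last two cases contain no colors when $a=0$. Every color occurs in exactly one case, with the bound~\eqref{eq:init}, and the divisions by $x_0$ cancel the factor introduced by $\Phi$. Sending $o$ to the empty partition completes the bijection. Summing the monomials gives~\eqref{eq:tw}.
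\end{proof}

\subsection{Proof of Corollary~\ref{cor}}
\begin{proof}
We use the triple and quintuple product identities:
\begin{align*}
\sum_{n\in\mathbb Z}p^{n(2n-1)}w^{2n}(1-wp^{2n})&=(w,p/w,p;p)_\infty,\\
\sum_{n\in\mathbb Z}p^{n(3n-1)/2}w^{3n}(1-wp^n)&=(w,p/w,p;p)_\infty(pw^2,p/w^2;p^2)_\infty.
\end{align*}
Applied to~\eqref{eq:char}, the first gives~\eqref{eq:c1} when $z=1$ and $(p,w)=(q^K,q^A)$. If $K=2A$, the numerator of~\eqref{eq:char} is $\sum_n(-1)^nz^{An}q^{An^2}$, and the first identity gives~\eqref{eq:c3}.

For~\eqref{eq:c2}, substitute $(q,z)\mapsto(q^{3/2},q^{1/2})$ in~\eqref{eq:char} and use the second identity with $(p,w)=(q^{2K},q^A)$. The version with $-\rho$ follows from the recoloring $c\mapsto k-1-c$. For~\eqref{eq:c4}, put $z=1$ in~\eqref{eq:tw} and use the second identity with $(p,w)=(q^K,q^A)$.
\end{proof}

\section{Discussion}
Theorem~\ref{thm:crys} gives a bijection from Russell's partitions to any other model of the same crystal. Reduce $\pi$ to the empty partition by $|\pi|$ operators $e_i$, and then apply the corresponding operators $f_i$ in reverse order in the other model. This applies to the partitions of~\cite{DHK} and to the Kleshchev multipartitions of~\cite{CLSXY}, two works that Russell cites in connection with the products~\eqref{eq:rus}. The last step to the products uses the Weyl--Kac formula, so we do not obtain a bijection with the product sides themselves.

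We have not extended the theorems to affine Lie algebras with three or more simple roots. Lemma~\ref{lem:key} depends on the sets $P_n$ forming a chain, so that the number of parts of $\lambda$ controls the length of the path. In higher rank the corresponding Demazure crystals are only partially ordered, and it is not clear whether conditions on adjacent parts can describe the result.

\end{document}
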